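# Standard monomial theory for wonderful and spherical varieties in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi, Chirivì, Gandini and Maffei constructed a standard monomial theory for the Cox ring of a wonderful variety in characteristic zero. We determine exactly when their theorem holds in characteristic $p$, for every prime $p$ and every complete spherical variety. For $p\ge5$ the criterion is a set of inequalities on the weights of the colors. For odd $p$ it is satisfied whenever the open Borel orbit is separable. The same criterion characterizes the spherical varieties whose spaces of sections have good filtrations, and it implies global $F$-regularity.

## 1. Introduction

### 1.1. Known results

Let $X$ be a wonderful variety in characteristic zero. The main theorem of [BCGM] lifts Littelmann's standard monomials to a basis of $\operatorname{Cox}(X)$, with straightening relations, and shows that the quadratic ones generate all relations. A degeneration to a multicone over a flag variety follows, and hence rational singularities. The structure of this ring, and its relation to Cox rings of general spherical varieties, is described in [Br].

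The proof in [BCGM] uses complete reducibility to lift sections from the closed orbit. In characteristic $p$ this lifting can fail (§6). The best positive results known to me are the following.

* Reductions of a spherical variety modulo sufficiently large primes are Frobenius split [BI].
* Group embeddings are treated in every characteristic [St, BK, HT].
* For symmetric spaces in odd characteristic one has good filtrations and Frobenius splittings [DS, Ta, BS1], standard monomials (outlined at the end of [CM]), canonical bases [BS1, BS2], and $F$-regularity [BS3].
* Tange [Ta] obtains splitting and vanishing theorems under geometric axioms (A1)–(A4), together with a hypothesis (B1) or (B2). These last hypotheses *assume* that certain sections lift from the closed orbit. He verifies them for symmetric spaces and shows that his class is closed under parabolic induction.

We give a necessary and sufficient condition, with no lifting hypothesis and no use of classification.

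### 1.2. Notation

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be connected reductive, with Borel subgroup $B=TU$. Weights, dual Weyl modules $\nabla(\lambda)$ and good filtrations refer to the simply connected cover $\tilde G$ of $[G,G]$. We use the same letters for corresponding subgroups of $G$ and $\tilde G$. Stabilizers of points are scheme-theoretic.

Let $X$ be a spherical variety, that is, a normal $G$-variety with an open $B$-orbit $X^\circ=B\cdot o$. The set $\mathcal D$ of components of $X\smallsetminus X^\circ$ consists of the $G$-stable prime divisors $X_1,\dots,X_r$ and the set $\Delta$ of colors.

Every line bundle on the smooth locus of $X$ has a unique $\tilde G$-linearization. The canonical section $x_D$ of $\mathcal O(D)$, for $D\in\mathcal D$, is a $B$-eigenvector of some dominant weight $\lambda_D$. The sections $s_i=x_{X_i}$ have weight $0$.

Let $P=LU_P$ be the parabolic subgroup stabilizing $X^\circ$. The set $\Pi_L$ of simple roots of $L$ consists of those orthogonal to all $\lambda_D$.

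Let $\Xi$ be the lattice of $B$-eigenfunctions $f\in k(X)$ with $f(o)=1$, and fix a basis $f_1,\dots,f_\ell$. Then $k[X^\circ]^U=k[\Xi]$. If $U_P$ acts freely on $X^\circ$, then $X^\circ\to\operatorname{Spec}k[\Xi]$ is a $U_P$-torsor (Lemma 4). In that case let $\theta$ be the volume form on $X^\circ$ whose contraction with a basis of $\operatorname{Lie}U_P$ is $\bigwedge_j d\log f_j$.

**Definition.** The variety $X$ is *tame* if

* **(T1)** $U_P$ acts freely on $X^\circ$, and
* **(T2)** $m_D:=-\operatorname{ord}_D\theta\ge1$ for every $D\in\mathcal D$.

Both conditions are automatic in characteristic zero.

We call a spherical variety *wonderful* if it is smooth and projective, the $X_i$ are smooth and meet transversally, the orbit closures are exactly the intersections $\bigcap_{i\in I}X_i$, and no color contains the closed orbit $\bigcap_iX_i$. The colors then form a basis of $\operatorname{Pic}X$, and their sum is ample [Ti, §17].

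Finally, put $\lambda_a=\sum a_D\lambda_D$ and consider the multicone
$$M=\bigoplus_{a\in\mathbb N^\Delta}\nabla(\lambda_a).$$
We use three facts, valid in every characteristic.

* **(M1)** The modules $\nabla(\lambda_D)$ have bases $p_\pi$ indexed by LS paths, and the standard monomials in the $p_\pi$ form a basis of $M$ [Li, Ch].
* **(M2)** The relations among the $p_\pi$ are generated in degree two [KR], [BK, §3.5].
* **(M3)** $M$ is strongly $F$-regular. Indeed, $k[\tilde G/U]$ is so [Ha], and $M$ is a ring of torus invariants in a polynomial ring over it.

A domain $C$ is *strongly $F$-regular* if for each $c\ne0$ the map $C\to F^e_*C$, $1\mapsto c$, splits for some $e$. This property passes to localizations, polynomial rings and direct summands. It implies that $C$ is normal and Cohen–Macaulay.

### 1.3. New results

**Theorem A.** *The variety $X$ is tame if and only if $H^0(X,\mathcal O(E))$ has a good filtration for every Weil divisor $E$.*

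*Suppose that $X$ is tame and $\mathcal O(X)^\times=k^\times$. Then one can attach to each $p_\pi\in\nabla(\lambda_D)$ a section $x_\pi\in H^0(X,\mathcal O(D))$ with the following properties. Call $s^\gamma x_{\pi_1}\cdots x_{\pi_n}$ standard if $p_{\pi_1}\cdots p_{\pi_n}$ is standard. Define the height of a monomial additively, giving $s_i$ height $0$ and $x_\pi$ height $\langle\lambda_D,2\rho^\vee\rangle$.*

1. *The standard monomials of class $E$ form a basis of $H^0(X,\mathcal O(E))$.*
2. *Every straightening relation of $M$ holds for the $x_\pi$, up to standard monomials of the same class and smaller height. If $X$ is wonderful, each of these extra terms is divisible by some $s_i$.*
3. *The straightening relations of the non-standard monomials of degree two generate the ideal of relations of $\operatorname{Cox}(X)$.*
4. *$\operatorname{Cox}(X)$ is Gorenstein and strongly $F$-regular. It has a flat equivariant degeneration to $k[s_1,\dots,s_r]\otimes M$.*

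*Conversely, if $X$ is complete and (1) holds for some choice of sections $x_\pi$, then $X$ is tame.*

**Theorem B.**

* **(a)** *If $X$ is tame, then $\langle\lambda_D,\alpha^\vee\rangle\le2$ for all colors $D$ and all simple roots $\alpha$.*
* **(b)** *The converse holds if $p\ge5$, or if $p=3$ and $G$ has no factor of type $G_2$. If $p=2$ and $G$ is simply laced, the inequalities $\langle\lambda_D,\alpha^\vee\rangle\le1$ imply that $X$ is tame.*
* **(c)** *If the orbit map $B\to X^\circ$ is separable, then (T1) implies (T2). If moreover $p\neq2$, then $X$ is tame.*

A normal variety $Y$ is *globally $F$-regular* if for every effective divisor $C$ the map $\mathcal O_Y\to F^e_*\mathcal O_Y(C)$ splits for some $e$. Such a variety is Frobenius split and Cohen–Macaulay. If it is projective, nef line bundles on it have no higher cohomology [Sm].

**Theorem C.** *A tame variety $X$ is globally $F$-regular.*

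*Suppose in addition that $X$ is wonderful, or that all embeddings of its open $G$-orbit are tame. Then every irreducible closed $G$-stable subvariety $Y$ is normal and globally $F$-regular. If $X$ is complete and $\mathcal L$ is a globally generated line bundle, then $H^0(X,\mathcal L)\to H^0(Y,\mathcal L)$ is surjective.*

*If $X$ is wonderful and $Y=\bigcap_{i\in I}X_i$, the kernel has a good filtration and is spanned by the standard monomials divisible by some $s_i$ with $i\in I$. The closed orbit is $G/P^-$, and $x_\pi$ restricts to $p_\pi$ on it.*

By Theorem B, the additional assumption in Theorem C is automatic for $p\ge5$. It is also automatic for odd $p$ when the open $B$-orbit is separable. In these cases we obtain the normality of orbit closures, a question raised for toroidal varieties in [Kn, Introduction].

Tange's axiom (A2) is the local structure theorem for a wonderful compactification, and it implies (T1). His axiom (A3) implies (T2). His hypotheses (B1) and (B2) ask that, for certain globally generated line bundles, restriction to the closed orbit be surjective, with a good filtration on the kernel in the case of (B2). By Theorem C, **(B1) and (B2) follow from (A2) and (A3)**.

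The proof uses the Popov–Grosshans degeneration [Gr], whose special fibre may a priori be smaller than the multicone. Condition (T1) forces agreement generically, (T2) forces agreement in codimension one, and Frobenius then forces agreement everywhere. The last step is a simple form of Das's $F$-regular inversion of adjunction [Da], which we prove directly.

## 2. The degeneration

In this section $X$ is any spherical variety. Put
$$A=\bigoplus_{E\in\mathbb Z\mathcal D}H^0(X,\mathcal O(E))\,x^E\ \subset\ k[X^\circ][x_D^{\pm1}:D\in\mathcal D],\qquad x=\prod_{D\in\mathcal D} x_D .$$
The larger ring is $A[1/x]$. Inside it, $A$ is cut out by the conditions $v_D\ge0$, where
$$v_D\Big(\sum_E g_Ex^E\Big)=\min_E(\operatorname{ord}_Dg_E+E_D).$$
These are discrete valuations. Hence $A$ is normal, and $x_DA=\{a\in A:v_D(a)>0\}$ is prime.

The elements $u_j=f_jx^{-\operatorname{div}f_j}$ are $\tilde G$-invariant units, and
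$$S:=A^U=k[u_1^{\pm1},\dots,u_\ell^{\pm1}][x_D:D\in\mathcal D].$$
We have $\operatorname{Cl}(X)=\mathbb Z\mathcal D/\operatorname{div}\Xi$. When $\mathcal O(X)^\times=k^\times$, the Cox ring is $A/(u_1-1,\dots,u_\ell-1)$.

Fix a regular dominant cocharacter $h$ of $\tilde G$, equal to $2\rho^\vee$ unless stated otherwise. Call $\langle\mu,h\rangle$ the height of a weight $\mu$. Let $A_{\le n}$ be the largest submodule of $A$ whose weights all have height at most $n$. This is an exhaustive algebra filtration, with $A_{\le-1}=0$ and $A_{\le0}=A^{\tilde G}$.

We use the following theorem of Grosshans [Gr, in particular Theorem 16]. There is an equivariant inclusion of algebras
$$\operatorname{gr}A\hookrightarrow N:=\operatorname{ind}_{B^-}^{\tilde G}S=k[u^{\pm1},s_1,\dots,s_r]\otimes M,$$
and *it is an equality if and only if $A$ has a good filtration*. Its composite with the evaluation map $N\to S$ sends the class of $a\in A_{\le n}$ to the sum of the weight components of $a$ of height $n$. The inclusion preserves the $\mathbb Z\mathcal D$-grading.

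The ring $N$ is the ring of regular functions on
$$\mathbf E=\operatorname{Spec}k[u^{\pm1}]\times\operatorname{Tot}_{\tilde G/P^-}\Big(\bigoplus_{D\in\mathcal D}\mathcal L_{\lambda_D}^{-1}\Big).$$
Let $N'\subset\operatorname{gr}A$ be the subalgebra generated by the $u_j^{\pm1}$ and the translates of the $x_D$. The translates of $x_D$ generate $\mathcal L_{\lambda_D}$, so $\mathbf E\to\operatorname{Spec}N'$ is proper. Thus $N$ is finite over $N'$. It follows that $\operatorname{gr}A$, $A$ and the Rees algebra
$$R=\bigoplus_{n\ge0}A_{\le n}t^n$$
are finitely generated. Since $R[1/t]=A[t^{\pm1}]$ is normal and $R/tR=\operatorname{gr}A$ is a domain, $R$ is normal.

Write $Z=\operatorname{Spec}R$ and $Z_0=\{t=0\}$. We have a finite surjection
$$\nu:\operatorname{Spec}N\to Z_0 .$$
The functions $u_j$, $\tilde x_D=x_Dt^{\langle\lambda_D,h\rangle}$ and $t$ define a $U$-invariant morphism
$$q:Z\to W:=\operatorname{Spec}S\times\mathbb A^1 .$$

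For $J\subset\mathcal D$, put $y_J=\prod_{D\notin J}x_D$. Let $P_J\supset P$ be the parabolic subgroup attached to the weight of $y_J$. Call $J$ *admissible* if $P_J=P$. The empty set is admissible.

**Lemma 1.** *If $J$ is admissible, the action induces an isomorphism*
$$U_P\times\operatorname{Spec}S[1/y_J]\ \cong\ \operatorname{Spec}N[1/y_J].\tag{1}$$
*For each $\tilde G$-stable prime divisor of $Z_0$, there is an admissible $J$ such that $y_J$ does not vanish identically on it.*

*Proof.* The locus $y_J\ne0$ in $\mathbf E$ lies over the big cell $U_P\subset\tilde G/P^-$. Over that cell the $x_D$ trivialize the line bundles. This gives (1).

Choose a prime divisor $C$ of $\operatorname{Spec}N$ above the given one. It is $\tilde G$-stable. Let $J$ be the set of $D$ such that $x_D$ vanishes on $C$. All translates of these $x_D$ also vanish on $C$. Hence $C$ lies in the image of the part of $\mathbf E$ formed by the summands with $D\notin J$. That image has dimension $\dim G/P_J+\dim S-|J|$, whereas $\dim C=\dim G/P+\dim S-1$. So either $J=\varnothing$, or $|J|=1$ and $P_J=P$. ∎

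**Lemma 2.** *If $\nu$ is an isomorphism outside a closed subset of codimension at least two, it is an isomorphism.*

*Proof.* Suppose not. Localize $R$, $\bar R=R/tR$ and $N$ at a minimal prime $\mathfrak m\subset R$ of the support of $N/\bar R$. Then $Q=N/\bar R$ is nonzero of finite length, and $\dim R\ge3$.

Since $N$ is normal, $H^0_{\mathfrak m}(N)=H^1_{\mathfrak m}(N)=0$. Therefore $H^1_{\mathfrak m}(\bar R)=Q$ and $H^2_{\mathfrak m}(\bar R)=H^2_{\mathfrak m}(N)$. Also $H^1_{\mathfrak m}(R)=0$. With $H=H^2_{\mathfrak m}(R)$, we get an exact sequence
$$0\to Q\to H\xrightarrow{\ t\ }H\xrightarrow{\ \psi\ }H^2_{\mathfrak m}(N).$$
By normality, every prime $\mathfrak p\ne\mathfrak m$ satisfies $\operatorname{depth}R_{\mathfrak p}+\dim R/\mathfrak p\ge3$. By local duality, $H$ has finite length.

The image of $\psi$ is therefore killed by some nonzero $c\in\bar R$. It is stable under Frobenius, because $\psi$ is induced by a ring homomorphism. So $cF^e(\eta)=0$ for all $\eta\in\operatorname{im}\psi$ and all $e$.

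By (M3), $N$ is strongly $F$-regular. Hence $\eta\mapsto cF^e(\eta)$ is injective on $H^2_{\mathfrak m}(N)$ for some $e$. Thus $\psi=0$ and $H=tH$. Nakayama's lemma gives $H=0$, so $Q=0$, a contradiction. ∎

**Lemma 3.** *The stabilizer $\Gamma\subset U_P$ of a point of $X^\circ$ is finite. For some $\sigma\in\operatorname{Spec}S[1/x]$, the stabilizer of $\nu(1,\sigma)$ in $U_P$ contains a subscheme $\Gamma_0$ of the same length as $\Gamma$. Any subtorus of $T$ that centralizes $\Gamma$ also centralizes $\Gamma_0$.*

*Proof.* Lift the point to $z_1\in\operatorname{Spec}A[1/x]=X^\circ\times\mathbb G_m^{\mathcal D}$. Its stabilizer in $U_P$ is again $\Gamma$. Let $\sigma$ be its image in $\operatorname{Spec}S$. For $\tau\ne0$ put
$$z(\tau)=(h(\tau)z_1,\tau)\in\operatorname{Spec}A\times\mathbb G_m\subset Z .$$
If $a=\sum a_\mu\in A_{\le n}$ is decomposed into weight vectors, then
$$(at^n)(z(\tau))=\sum_\mu\tau^{\,n-\langle\mu,h\rangle}a_\mu(z_1).$$
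So $z$ extends to $\mathbb A^1$, with $z(0)=\nu(1,\sigma)$.

Take the schematic closure in $U_P\times\mathbb A^1$ of the family $h(\tau)\Gamma h(\tau)^{-1}$. It is flat over $\mathbb A^1$, and its fibre $\Gamma_0$ at $0$ fixes $z(0)$. This fibre is finite, because $\nu$ is finite and $U_P$ acts freely on the chart (1).

Conjugation by $h(\tau)$ contracts $U_P$ to $1$ as $\tau\to0$. So every component of the closure passes through $(1,0)$, which forces $\Gamma$ to be finite. The closure is then the schematic image of $\Gamma\times\mathbb A^1$. It is therefore finite and flat over $\mathbb A^1$, and the lengths agree. The last assertion holds because the centralizer of a subtorus is closed and $T$-stable. ∎

**Lemma 4.** *We have $X^\circ/U_P=\operatorname{Spec}k[\Xi]$, and $[L,L]$ acts trivially on this quotient. Under (T1), the quotient map is a $U_P$-torsor.*

*Proof.* The equalities $\dim A=\dim\operatorname{gr}A=\dim N$ give $\dim X=\dim U_P+\ell$. By Lemma 3, the $P$-homogeneous space $X^\circ/U_P$ has dimension $\ell$. Its equivariant dominant map to $\operatorname{Spec}k[\Xi]$ therefore has finite fibres.

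The connected group $[L,L]$ preserves these fibres, so it acts trivially. Hence $X^\circ/U_P$ is homogeneous under $T$, and $U$ acts trivially on it. It is thus affine, with coordinate ring $k[X^\circ]^U=k[\Xi]$. For a free action of the normal subgroup $U_P$, this quotient map of homogeneous spaces is a torsor. ∎

## 3. Tameness and good filtrations

**Lemma 5.** *Assume (T1). There is a $U_P$-stable open set $Z'\subset Z$, meeting $Z_0$, on which $q$ is smooth and $U_P$ acts freely. Moreover, $\nu$ is birational.*

*Proof.* Let $Z'$ be the smooth locus of $q$ in $\{\prod\tilde x_D\ne0\}$. Where $t\prod\tilde x_D\ne0$, the map $q$ is a base change of the torsor in Lemma 4.

By (1), $k(Z_0)$ is a subfield of a purely transcendental extension of $\operatorname{Frac}S$. It is therefore separable over $\operatorname{Frac}S$, and $Z_0\to\operatorname{Spec}S$ is generically smooth. At a point where this map is smooth, $Z$ is smooth and $dq$ is surjective. So $Z'$ meets $Z_0$.

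Consider
$$U_P\times Z'\to Z'\times_WZ',\qquad(g,z)\mapsto(gz,z).$$
The target is smooth over $W$. Hence it is normal, and the locus $t\ne0$ is dense in it. Over that locus the map is an isomorphism. The map is also quasi-finite, since stabilizers on $Z'\cap Z_0$ are finite by (1) and the finiteness of $\nu$. By Zariski's main theorem it is an open immersion. Thus $U_P$ acts freely on $Z'$.

Now $\nu^{-1}(Z'\cap Z_0)=U_P\times W'$ for a nonempty open set $W'\subset\operatorname{Spec}S$. The map $\nu$ commutes with the projections to $\operatorname{Spec}S$, so freeness makes it a monomorphism on this set. A finite monomorphism is a closed immersion. As $\nu$ is surjective, it is birational. ∎

Let $\mathrm{vol}$ be an invariant volume form on $U_P$. The rational form
$$\Omega_0=\mathrm{vol}\wedge\bigwedge_jd\log u_j\wedge\bigwedge_Ddx_D$$
on $\operatorname{Spec}N$ is regular and nowhere zero on every chart (1). Under (T1) we regard it also as a rational form on $Z_0$.

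**Lemma 6.** *Assume (T1). Then $\Omega_0'=\big(\prod_Dx_D^{\,m_D-1}\big)\Omega_0$ generates the dualizing sheaf $\omega_{Z_0}$ at every point of codimension at most one.*

*Proof.* Let $\Omega$ be the rational top form on $Z$ whose contraction with a basis of $\operatorname{Lie}U_P$ is
$$\bigwedge_jd\log u_j\wedge\bigwedge_Dd\tilde x_D\wedge dt .$$
By Lemma 5 it is regular and nowhere zero on $Z'$. In particular it has order $0$ along $Z_0$. On $t\ne0$ we have, up to a scalar,
$$\Omega=\Big(\prod_D\tilde x_D\Big)\,\theta\wedge\bigwedge_Dd\log x_D\wedge dt .$$

Fix $D$, and let $g$ be a local equation of $D$ at its generic point. Use $x_D/g$ and the other $x_{D'}$ as torus coordinates. Then $v_D$ is the order of vanishing along $D\times\mathbb G_m^{\mathcal D}$ in $X\times\mathbb G_m^{\mathcal D}$. Since $\theta\wedge d\log g=0$, the form $\Omega$ has order $1-m_D$ along the prime divisor $\{\tilde x_D=0\}$.

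Thus $\Omega'=\big(\prod\tilde x_D^{\,m_D-1}\big)\Omega$ has trivial divisor, and
$$\omega_Z=\mathcal O_Z\,\Omega'.\tag{2}$$
The normal variety $Z$ is Cohen–Macaulay in codimension two. By adjunction, the residue of $\Omega'/t$ generates $\omega_{Z_0}$ in codimension one. Up to a scalar, this residue is $\Omega_0'$. ∎

**Tame implies good filtration.** Let $X$ be tame. The support of $N/\operatorname{gr}A$ is $\tilde G$-stable, and it is a proper subset of $Z_0$ by Lemma 5. Suppose it has a component of codimension one, with generic point $\eta$.

By Lemma 1, $\nu^{-1}(\eta)$ lies in a chart (1). By (T2), $\Omega_0'$ is regular on that chart. Duality for the finite birational map $\nu$, together with Lemma 6, gives
$$(\nu_*\omega_{\operatorname{Spec}N})_\eta=\operatorname{Hom}(N_\eta,\omega_{Z_0,\eta})=\mathfrak c\,\Omega_0',$$
where $\mathfrak c$ is the conductor of $N_\eta$ in $\mathcal O_{Z_0,\eta}$. The left side contains $\Omega_0'$. So $1\in\mathfrak c$, contrary to the choice of $\eta$.

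Lemma 2 now gives $\operatorname{gr}A=N$. Hence $A$ has a good filtration, and so does each summand $H^0(X,\mathcal O(E))$.

**Good filtration implies tame.** Suppose $\operatorname{gr}A=N$. The points $\nu(1,\sigma)$ of Lemma 3 have trivial stabilizer in $U_P$, so (T1) holds.

By Lemma 6, $\Omega_0'$ is regular and nowhere zero on the smooth locus of $\operatorname{Spec}N$. Every unit on the product of $\tilde G$ with an irreducible variety comes from the second factor. Hence $\Omega_0'$ is $\tilde G$-invariant. Comparing weights gives
$$\sum_Dm_D\lambda_D=2\rho_P,\tag{3}$$
where $2\rho_P$ is the sum of the roots of $U_P$.

If $\{D\}$ is admissible, its chart (1) shows that $m_D=1$. Otherwise some simple root $\alpha\notin\Pi_L$ is orthogonal to all $\lambda_{D'}$ with $D'\ne D$. Then (3) gives $m_D\langle\lambda_D,\alpha^\vee\rangle=\langle2\rho_P,\alpha^\vee\rangle>0$. In both cases $m_D\ge1$.

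This proves the first assertion of Theorem A.

## 4. Standard monomials and orbit closures

### End of the proof of Theorem A

Let $X$ be tame. Since $\operatorname{gr}A=N$, each $p_\pi\in\nabla(\lambda_D)$ lifts to a section
$$x_\pi\in H^0(X,\mathcal O(D))\cap A_{\le\langle\lambda_D,h\rangle}.$$
By (M1) and induction on $n$, the standard monomials in the $x_\pi$ of height at most $n$ form a basis of $A_{\le n}$ over $k[u^{\pm1},s]$. Setting $u_j=1$ gives assertion (1).

A relation of $M$ of height $n$, evaluated on the $x_\pi$, lies in $A_{\le n-1}$. If $X$ is wonderful, the colors are independent in $\operatorname{Pic}X$. Monomials of the same class that involve no $s_i$ then have the same height. This proves assertion (2).

Take a polynomial relation among the $s_i$ and $x_\pi$ in $\operatorname{Cox}(X)$. Its part of maximal height is a relation in $k[s]\otimes M$. By (M2), that part is a combination of quadratic straightening relations, with coefficients homogeneous for the height. Subtracting the same combination of their lifts lowers the height. Induction proves assertion (3).

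For assertion (4), note that $R$ is $\mathbb N$-graded and $\deg t=1$. So every nonempty closed $\mathbb G_m$-stable subset of $Z$ meets $Z_0$. As $R/tR=N$ is Cohen–Macaulay, so is $R$. By equation (2), $R$ is Gorenstein.

Let $\mathfrak a$ be an ideal generated by some of the elements $s_i$ and $u_j-1$. The ring $R$ is free over $k[u^{\pm1},s,t]$. Therefore $R/\mathfrak aR$ is Gorenstein and flat over $k[t]$. Its fibre at $t=0$ is the strongly $F$-regular domain
$$(k[u^{\pm1},s]/\mathfrak a)\otimes M .$$
A Gorenstein local ring is strongly $F$-regular if its quotient by a nonzerodivisor in the maximal ideal is so [HH, §4]. The strongly $F$-regular locus is open, and here it is $\mathbb G_m$-stable. Hence $R/\mathfrak aR$ is a strongly $F$-regular domain. Inverting $t$ gives:
$$A/\mathfrak aA\ \text{ is a Gorenstein, strongly $F$-regular domain.}\tag{4}$$
Taking $\mathfrak a=(u_1-1,\dots,u_\ell-1)$ proves assertion (4).

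Conversely, let $X$ be complete, and suppose assertion (1) holds for some sections $x_\pi$. Then $\operatorname{gr}A$ and $N$ have the same finite dimension in each degree $E\in\mathbb Z\mathcal D$. So they are equal, and $X$ is tame by §3. ∎

### Proof of Theorem C

We choose a tame variety $X'$, a proper birational map $b:X'\to X$, and a graded quotient $\bar A$ of the ring $A'$ attached to $X'$ as in §2.

* If $Y=X$, take $X'=X$ and $\bar A=A$.
* If $X$ is wonderful and $Y=\bigcap_{i\in I}X_i$, take $X'=X$ and $\bar A=A/(s_i:i\in I)$.
* Otherwise, let $X'$ be the normalized blow-up of $Y$. Take $\bar A=A'/(s')$, where $s'$ is the canonical section of a $G$-stable prime divisor of $X'$ that maps onto $Y$.

By (4), $\bar A$ is a strongly $F$-regular domain.

Let $V\subset X$ be an affine open set meeting $Y$. The inclusion $b^{-1}V\subset X'$ is an affine morphism, so its complement is a divisor. Let $f\in A'$ be a homogeneous element defining this divisor.

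For a line bundle $\mathcal L$ on $X$, write $b^*\mathcal L\cong\mathcal O(E)$ with $E$ a $B$-stable divisor. Then $A'[1/f]_E=H^0(V,\mathcal L)$. In each of the three cases, the kernel of the map to $\bar A[1/f]_E$ consists of the sections vanishing on $Y$. So
$$\bar A[1/f]_E=H^0(V\cap Y,\mathcal L).\tag{5}$$
In particular $\mathcal O(V\cap Y)=\bar A[1/f]_0$, and $Y$ is normal.

Cover $Y$ by finitely many such sets $V_j$, with corresponding elements $g_j\in A'$. Given an effective divisor $C$ on $Y$, choose $0\ne c\in\bar A$ such that $c\,\mathcal O_Y(C)(V_j\cap Y)\subset\bar A[1/g_j]$ for all $j$. Choose an $\bar A$-linear map $\varphi:F^e_*\bar A\to\bar A$ with $\varphi(c)=1$. Sending a local section $a$ to the degree-zero component of $\varphi(ca)$ defines a splitting $F_*^e\mathcal O_Y(C)\to\mathcal O_Y$. So $Y$ is globally $F$-regular.

Now let $X$ be complete and $\mathcal L$ globally generated. Every section in $H^0(Y,\mathcal L)$ is integral over the algebra generated by the restrictions of sections in $H^0(X,\mathcal L)$. By (5) it lies in $\operatorname{Frac}\bar A$ and has degree $E$. Since $\bar A$ is normal, it lies in $\bar A_E$. It therefore lifts to $A'_E=H^0(X,\mathcal L)$.

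In the wonderful case, (5) shows that the kernel of restriction is the degree-$E$ part of the ideal $(s_i:i\in I)$. It is spanned by the stated monomials. Its associated graded module is a direct sum of modules $\nabla(\lambda)$, so it has a good filtration.

Finally, each Picard degree of $\operatorname{Cox}(X)/(s_1,\dots,s_r)$ involves at most one height. So this ring equals its associated graded ring $M$, with $x_\pi\mapsto p_\pi$. Taking Proj along the ample class $\sum_{D\in\Delta}D$ identifies the closed orbit with $G/P^-$. ∎

## 5. Proof of Theorem B

### Part (a)

We may assume $\alpha\notin\Pi_L$. If $\alpha$ is orthogonal to $\Pi_L$, then $\langle2\rho_P,\alpha^\vee\rangle=2$. The claim then follows from equation (3) and (T2).

Suppose $\alpha$ is not orthogonal to $\Pi_L$, and put $\lambda=\lambda_D$. We show that even $\langle\lambda,\alpha^\vee\rangle\ge2$ is impossible. Choose $h$ with $\langle\beta,h\rangle\ge2\langle\alpha,h\rangle$ for all simple roots $\beta\ne\alpha$.

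If $\langle\lambda,\alpha^\vee\rangle\ge2$, the summand $\nabla(\lambda)\subset N$ containing $x_D$ has nonzero vectors $\bar y_1,\bar y_2$ of weights $\lambda-\alpha$ and $\lambda-2\alpha$. The weight $2\lambda-2\alpha$ has multiplicity one in $\nabla(2\lambda)$. So after scaling, $\bar y_1^2=x_D\bar y_2$.

Lift these vectors to weight vectors $y_1,y_2\in A_{\le\langle\lambda,h\rangle}$. If $y_1^2-x_Dy_2\ne0$, then $2\lambda-2\alpha$ is a weight of some summand $\nabla(\mu)\subset N$ with $\langle\mu,h\rangle<\langle2\lambda,h\rangle$. By the choice of $h$, the weight $\mu$ is $2\lambda-\alpha$ or $2\lambda-2\alpha$. This is impossible, since $\mu$ and $\lambda$ are orthogonal to $\Pi_L$.

Thus $y_1^2=x_Dy_2$. As $x_D$ is prime, $y_1=x_Da$ for some $a\in A$. As $\operatorname{gr}A$ is a domain, $a\in A_{\le0}=A^{\tilde G}$. But $a\neq0$ has weight $-\alpha$, a contradiction.

### Part (b)

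Let $V_D\subset\operatorname{gr}A$ be the simple module generated by $x_D$, and let $l_D\in V_D^*$ be a lowest weight vector. For admissible $J$, let $Q_J\subset\tilde G$ be the subgroup scheme stabilizing all the lines $kl_D$ with $D\notin J$. Its reduced subgroup is $P^-$.

For $\sigma\in\operatorname{Spec}S[1/y_J]$ and $D\notin J$, evaluation at $\nu(1,\sigma)$ restricts to a nonzero multiple of $l_D$ on $V_D$. Hence
$$\operatorname{Stab}_{U_P}\nu(1,\sigma)\subset Q_J\cap U_P.\tag{6}$$
The group scheme on the right has a single point, and its Lie algebra is a sum of root spaces. Let $e_\beta$ denote the root vectors of a Chevalley basis.

**Lemma 7.** *Suppose $p$ divides no nonzero $\langle\lambda_D,\alpha^\vee\rangle$ with $\alpha$ simple. Let $\beta$ be a root of $U_P$. Then $e_\beta\notin\operatorname{Lie}Q_J$ in each of the following cases:*

1. *$p$ divides no nonzero structure constant $N_{\beta',\beta''}$ of the simple factor containing $\beta$;*
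2. *$p=3$, that factor has type $G_2$, and $\beta$ is orthogonal to $\Pi_L$.*

*Proof.* First let $\beta$ be simple. Some $D\notin J$ has $\langle\lambda_D,\beta^\vee\rangle\neq0$. Then $e_{-\beta}e_\beta l_D=\langle\lambda_D,\beta^\vee\rangle l_D\ne0$, so $e_\beta\notin\operatorname{Lie}Q_J$.

In general, suppose $e_\beta\in\operatorname{Lie}Q_J$. This Lie algebra contains all negative root vectors. By taking brackets we produce a simple root vector of $U_P$ in it, which is a contradiction.

In case 1, if $\beta$ is not simple, write $\beta=\beta'+\beta''$ with both roots positive and $\beta'$ a root of $U_P$. Then $[e_{-\beta''},e_\beta]$ is a nonzero multiple of $e_{\beta'}$, and we repeat.

In case 2, let $a$ and $b$ be the short and long simple roots. If $a\notin\Pi_L$, use the chain
$$3a+2b\to3a+b\to2a+b\to a+b\to a .$$
It contains every non-simple positive root, and its structure constants are $\pm1,\pm1,\pm2,\pm1$. If $a\in\Pi_L$, then $b\notin\Pi_L$ and $\beta=3a+2b$. In that case $[e_{-3a-b},e_\beta]=\pm e_b$. ∎

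Under the hypotheses of (b), case 1 applies to every root of $U_P$. So $Q_J\cap U_P$ is trivial. By (6), the finite map $\nu$ is a closed immersion over $\{y_J\neq0\}$, hence an isomorphism there, for every admissible $J$.

By Lemma 1, $\nu$ is an isomorphism in codimension one. By Lemma 2 it is an isomorphism. So $X$ is tame by §3.

### Part (c)

Assume that $B\to X^\circ$ is separable.

**(T1) implies (T2).** We use Brion's vector field argument; compare [Ta, §1]. By separability, $\operatorname{Lie}T$ surjects onto the Lie algebra of the torus $\operatorname{Spec}k[\Xi]$. Lift a basis, and adjoin a basis of $\operatorname{Lie}U_P$.

The wedge product of the resulting vector fields is a nonzero scalar multiple of $\theta^{-1}$. These fields are regular on $X$ and tangent to every $D\in\mathcal D$. So their wedge product vanishes along $D$, which is (T2).

**The bound $\langle\lambda_D,\alpha^\vee\rangle\le2$.** Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$. The map $P_\alpha\to X$, $g\mapsto g^{-1}o$, is smooth. So the pull-back of $D$ descends to a *reduced* divisor on $P_\alpha/B\cong\mathbb P^1$, of degree $\langle\lambda_D,\alpha^\vee\rangle$.

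This divisor is preserved by the stabilizer of $o$ in $P_\alpha$, which has a dense orbit on $\mathbb P^1$. It therefore has at most two points.

**(T1) holds for odd $p$.** Let $\Gamma$ be the stabilizer of $o$ in $U_P$. Let $K$ be the identity component of its stabilizer in $P$, which is smooth by separability.

By Lemmas 3 and 4, the map $K\to L$ has finite kernel and its image contains $[L,L]$. Hence $K$ is reductive. After moving $o$ by an element of $P$, we may assume that a maximal torus of $K$ lies in $T$. That torus contains $T_0=T\cap[L,L]$.

The ideal $\operatorname{Lie}\Gamma\subset\operatorname{Lie}K$ is $K$-stable and consists of nilpotent elements. If it were nonzero, it would contain a root vector of $K$, and hence its bracket with the opposite root vector. For odd $p$ that bracket is nonzero and semisimple, which is impossible. So $\Gamma$ is étale. The connected group $K$ normalizes $\Gamma$, and therefore centralizes it.

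Suppose $\Gamma\ne1$. By Lemma 3 and (6), the centralizer of $T_0$ in $Q_\varnothing\cap U_P$ is a nontrivial $T$-stable group scheme with one point. Its Lie algebra contains some $e_\beta$ with $\beta$ orthogonal to $\Pi_L$.

By the bound just proved, the hypothesis of Lemma 7 holds. Since $p$ is odd, one of the two cases of that lemma applies to $\beta$. This is a contradiction, so $\Gamma=1$. ∎

## 6. Examples and sharpness

**Tame examples.** Theorem B(c) covers all embeddings of symmetric spaces for odd $p$. Using the big cell to check (T1), it covers all group embeddings for every $p$.

It also applies well beyond the symmetric case. Let $G$ be the unit group of a product of matrix algebras, and let $H$ be the unit group of a subalgebra. Each intersection $H\cap gBg^{-1}$ is the unit group of an algebra, so it is smooth. Thus, if $G/H$ is spherical and $p$ is odd, all its embeddings are tame. One example is $(GL_{n+1}\times GL_n)/GL_n$.

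**Condition (T2) cannot be dropped, for any $p$.** Let $SL_2$ act on $\mathbb P^1\times\mathbb P^1$, naturally on the first factor and through Frobenius on the second. This is the projective form of an example of Brion recorded in [Ta, §1]. The variety is wonderful, its closed orbit is the graph of Frobenius, and (T1) holds. However,
$$\theta=\frac{dz_1\wedge dz_2}{z_2-z_1^p}$$
has order $p-2\ge0$ along the color $z_1=\infty$. For the other color $D$, the space $H^0(X,\mathcal O(D))$ has dimension $2$, while there are $p+1$ LS paths. So the theorem of [BCGM] fails for this wonderful variety.

**The prime $2$ must be excluded in B(c).** Let $p=2$, and let $PGL_2$ act on the projective plane of binary quadratic forms. The $B$-orbit of $z^2+z$ is open and separable. This point is fixed by $z\mapsto z+1$, so (T1) fails.

**Type $G_2$ must be excluded in B(b) when $p=3$.** Let $G_2$ act on the five-dimensional quadric through the special isogeny. The unique color $D$ has a fundamental weight, namely the highest root. But $\dim H^0(X,\mathcal O(D))=7$ and $\dim\nabla(\lambda_D)=14$, so $X$ is not tame.
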